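\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\fa{{\mathfrak a}}
\def\llp{\mathopen{(\!(}}
\def\rrp{\mathclose{)\!)}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Jac}{\operatorname{Jac}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title[Exponential sums in small characteristic]{Exponential sums and log-canonical thresholds in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

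\begin{document}

\begin{abstract}
The conjecture of Cluckers and Veys, now a theorem, bounds exponential sums over local fields in terms of log-canonical thresholds, provided that the residue characteristic is large with respect to the polynomial. We treat the excluded local fields of positive characteristic. For every prime $p$ and every polynomial $F$ over a finite field of characteristic $p$, the conjectured decay holds up to a loss of $2/p$ in the exponent, and a loss of $1/p$ does occur. The corrected exponent is the log-canonical threshold of $F(x)-w^p$, minus $1/p$. For the standard sums modulo $t^m$ with $m\not\equiv1\bmod p$ we prove decay at this rate, and we show that the rate is optimal whenever it is less than $1-1/p$. No resolution of singularities is used. As a by-product we obtain a Thom--Sebastiani formula in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

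Generalizing conjectures of Igusa \cite{Igusa} and of Denef and Sperber, Cluckers and Veys \cite{CV} predicted that the exponential sums of a polynomial modulo the $m$-th power of a prime decay at a rate given by log-canonical thresholds. This was proved by Cluckers, Musta\c t\u a and Nguyen \cite{CMN}. For general local fields, both the conjecture and the theorem exclude finitely many residue characteristics, depending on the polynomial. Over a fixed $p$-adic field, Igusa's theory gives the expected decay even if $p$ is excluded. Over $\FF_q\llp t\rrp$ it does not apply, and the expected decay can fail. In this paper we determine what should replace it.

Fix a prime $p$, a finite field $k$ of characteristic $p$ with algebraic closure $\bar k$, and a nonconstant polynomial $F$ over $k$ in the variables $x=(x_1,\dots,x_n)$. For instance, $F$ can be the reduction of a polynomial over $\ZZ$ modulo any prime for which it stays nonconstant. Let $\FF_q\subset\bar k$ be a finite extension of $k$ and put $\cO=\FF_q[[t]]$. An additive character $\psi:\cO\to\CC^\times$ has \emph{level} $m$ if it is trivial on $t^m\cO$ but not on $t^{m-1}\cO$. For a nonempty set $Y\subset\FF_q^n$, consider
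$$
S_Y(F,\psi):=\int_{x\in\cO^n,\ x(0)\in Y}\psi(F(x))\,|dx|,
$$
where $x(0)$ is the reduction of $x$ modulo $t$. For $Y=\FF_q^n$ we write $S(F,\psi)$. This is the global sum of \cite{CV}, and their local sums are those for which $Y$ is a point.

We call $\psi$ \emph{exact} if $\psi(w^p)=1$ for all $w\in\cO$. The \emph{standard} characters of level $m$, which are the analogues of $\exp(2\pi i uy/p^m)$, send $\sum_j y_jt^j$ to $\psi_q(y_{m-1})$, with $\psi_q$ a nontrivial character of $\FF_q$. They are exact if and only if $m\not\equiv1\bmod p$.

We write $c_y(f)$ for the log-canonical threshold of a polynomial or an ideal $f$ at a point $y$ (see Definition \ref{lct}), and $c(f)$ for its infimum over all points $y$ with coordinates in $\bar k$.

\begin{defn}\label{ab}
Let $G(x,w):=F(x)-w^p$, with $w$ an extra variable. For $y\in\bar k^n$ put $\tilde y:=(y,F(y)^{1/p})$ and
$$
a_y(F):=c_y(F-F(y)),\qquad b_y(F):=c_{\tilde y}(G)-\frac1p.
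$$
For $Y\subset\bar k^n$, let $a_Y(F)$ and $b_Y(F)$ be the infima of these numbers over $y\in Y$. For $Y=\bar k^n$ we write $a(F)$ and $b(F)$. Thus $b(F)=c(G)-1/p$.
\end{defn}

The exponent in the conjecture of Cluckers and Veys is $a(F)$: in large characteristic, $|S(F,\psi)|\ll m^{n-1}q^{-ma(F)}$ for $\psi$ of level $m\geq2$. The following bounds hold without any relation between $p$ and $F$.

\begin{thm}\label{main}
For each $\varepsilon>0$ there is a constant $L$, depending only on $F$ and $\varepsilon$, such that for all $q$, all nonempty $Y\subset\FF_q^n$ and all $\psi$ of level $m\geq2$ one has
\begin{equation}\label{all}
|S_Y(F,\psi)|\leq L\,q^{2+\varepsilon m}\,q^{-m(1-1/p)\,b_Y(F)}\leq L\,q^{2+\varepsilon m}\,q^{-m(a_Y(F)-2/p)}.
\end{equation}
If $\psi$ is exact, then
\begin{equation}\label{exact}
|S_Y(F,\psi)|\leq L\,q^{2+\varepsilon m}\,q^{-m\,b_Y(F)}.
\end{equation}
\end{thm}

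The loss $2/p$ in (\ref{all}) depends neither on the degree of $F$ nor on the number of variables. The next result shows that $b(F)$, and not $a(F)$, is the right exponent.

\begin{thm}\label{optimal}
Suppose that $b(F)<1-1/p$, and let $\sigma>b(F)$. Then there exists $q$ such that $q^{\sigma m}|S(F,\psi)|$ is unbounded when $\psi$ runs over the standard characters of all levels $m\not\equiv1\bmod p$.
\end{thm}

The two exponents are related by the following bounds on log-canonical thresholds.

\begin{prop}\label{compare}
For each $y\in\bar k^n$ one has
$$
\max\Big\{0,\ a_y(F)-\frac1p\Big\}\leq b_y(F)\leq\min\Big\{a_y(F),\ 1-\frac1p\Big\}.
$$
\end{prop}

In characteristic zero the upper bound would be an equality, by the Thom--Sebastiani formula. In characteristic $p$ the number $b_y(F)$ does not change when a $p$-th power is added to $F$, while $a_y(F)$ may change. For example, if $p$ is odd and $F=x_1^2+x_2^p$, then
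$$
a(F)=\frac12+\frac1p\qquad\text{and}\qquad b(F)=\frac12.
$$
By Theorem \ref{optimal}, one therefore cannot replace $2/p$ in (\ref{all}) by anything smaller than $1/p$. For $p=2$ the polynomial $F=x^2$ shows the same. A loss also occurs for isolated critical points: if $F=x^p+x^d$ with $d>p$ prime to $p$, then $a(F)=1/p$ and $b(F)=1/d$.

Theorem \ref{main} is proved in two steps. The substitutions $t\mapsto t+ut^{h+1}$ act on $\cO^n$ and commute with $F$. Averaging over them, we show in Lemma \ref{local} that the only $x$ which contribute to the sum are those for which $F(x)$ is close to a $p$-th power. The volume of the set of these $x$ is then estimated by applying the following proposition to $G$.

\begin{prop}\label{volume}
Let $\fa$ be a nonzero ideal of $k[x_1,\dots,x_N]$ and let $\varepsilon>0$. There is a constant $L$ such that for all $q$, all integers $r\geq1$ and all real $\gamma$ one has
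$$
\vol\{x\in\cO^N\mid\ord\fa(x)\geq r,\ c_{x(0)}(\fa)\geq\gamma\}\leq L\,q^{-r(\gamma-\varepsilon)}.
$$
\end{prop}

The proofs are given in Section \ref{proofs}. Section \ref{variants} contains a variant whose exponent can exceed $1$, and a consequence for ramified $p$-adic fields. In Section \ref{TS} we show that $b(F)$ satisfies a Thom--Sebastiani formula.

\subsection{Some context and notation}\label{not}

In large characteristic, the conjecture of \cite{CV} was proved for thresholds at most $1/2$ by Chambille and Nguyen \cite{ChN}, and in general in \cite{CMN}. Both proofs use a log resolution with tame good reduction. They rest on the fact, due to Igusa and Denef (see \cite{Denef}), that only those $x$ contribute for which $F(x)$ is congruent to a critical value modulo the $(m-1)$-th power of the prime. A motivic form of this fact is used by Denef and Loeser in \cite{DL}. It is false in small characteristic, and Lemma \ref{local} is our substitute for it. Bounds with exponents larger than $1$ are given in \cite{CKM} and \cite{Nguyen}. For the open questions in small characteristic we refer to the survey \cite{Cluckers}.

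If $\fa$ has a log resolution, Proposition \ref{volume} follows from a classical computation. The report \cite{JS} sketches resolution of singularities in large characteristic, and mentions a formalized proof in every characteristic. We use neither, and prove the proposition directly. Our proof uses the Jacobian form of the log discrepancy of a valuation, which corresponds to Temkin's K\"ahler seminorm \cite{Temkin}; see also Canton's work \cite{Canton}. Other volume estimates in this setting can be found in \cite{GH} and \cite{NguyenLW}.

Our results fall short of a complete answer in three respects. The factor $q^{2+\varepsilon m}$ is weaker than the factor $m^{n-1}$ known in large characteristic, although it does not affect the exponent of decay over a fixed field. We do not know whether (\ref{exact}) also holds for characters that are not exact. Finally, we do not determine the optimal exponent when $b(F)=1-1/p$.

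Throughout, $\ord$ is the $t$-adic order, and $\ord\fa(x)$ is the minimum of $\ord h(x)$ over $h\in\fa$. The Haar measure $|dx|$ on $\FF_q\llp t\rrp^N$ gives $\cO^N$ volume one. We write $\Jac g$ for the Jacobian determinant of an $N$-tuple $g$ of polynomials in $N$ variables. The implied constants in $\ll_q$ and $\gg_q$ may depend on $q$, on the polynomials and on the exponents, but not on $r$, $m$ or $\psi$.

\section{Proofs of the main results}\label{proofs}

We start with the definition of the log-canonical threshold in a form that does not refer to a resolution.

\begin{defn}\label{lct}
Let $\fa$ be a nonzero ideal of $\bar k[x_1,\dots,x_N]$. Let $\pi:X\to\AA^N_{\bar k}$ be a birational morphism from a normal variety, and let $E$ be a prime divisor on $X$. Denote by $N_E$ and $\nu_E-1$ the orders along $E$ of $\fa$ and of $\pi^*(dx_1\wedge\dots\wedge dx_N)$. For $y\in\bar k^N$ one puts
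$$
c_y(\fa):=\inf\frac{\nu_E}{N_E},
$$
where the infimum is over all $\pi$ and $E$ such that $y$ lies in the closure of $\pi(E)$. If $\fa$ does not vanish at $y$, this is $+\infty$. Otherwise $c_y(\fa)\leq N$, as one sees by blowing up $y$, and $c_y(\fa)\leq1$ if $\fa$ is principal.
\end{defn}

We will use inversion of adjunction, proved in positive characteristic by Zhu \cite{Zhu} by means of jet schemes. It says that if $H$ is a hyperplane through $y$ on which the polynomial $f$ does not vanish identically, then
\begin{equation}\label{adj}
c_y(f)\geq c_y(f|_H).
\end{equation}

\begin{proof}[Proof of Proposition \ref{compare}]
Put $w_0=F(y)^{1/p}$, so that
$$
G=(F(x)-F(y))-(w-w_0)^p.
$$
By (\ref{adj}) for the hyperplane $w=w_0$, one has $c_{\tilde y}(G)\geq a_y(F)$. Restricting instead, in $n$ steps, to the line $x=y$, one finds $c_{\tilde y}(G)\geq1/p$. This proves the lower bound.

For the upper bound, note first that $c_{\tilde y}(G)\leq1$. Let $E\subset X$ be as in Definition \ref{lct} for $F-F(y)$ and $y$, with $N_E>0$. At the generic point of $E\times\{w_0\}$ in $X\times\AA^1$, consider the monomial valuation which gives weight $p$ to a local equation of $E$ and weight $N_E$ to $w-w_0$. It is a multiple of a divisorial valuation whose centre on $\AA^{n+1}$ contains $\tilde y$. Its log discrepancy is $p\nu_E+N_E$, and its value on $G$ is at least $pN_E$. Hence $c_{\tilde y}(G)\leq\nu_E/N_E+1/p$, and we take the infimum over $E$.
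\end{proof}

The next lemma is the only place where cancellation is used. For $y=\sum_jy_jt^j$ in $\cO$, put
$$
\delta(y):=\ord\Big(t\,\frac{dy}{dt}\Big)=\inf\{j\mid p\nmid j,\ y_j\neq0\}.
$$
Thus $\delta(y)\geq r$ if and only if $y$ is a $p$-th power modulo $t^r$. For $\psi$ of level $m\geq2$, put
$$
r(\psi):=\begin{cases}m-1&\text{if $\psi$ is exact,}\\ m-\lceil m/p\rceil&\text{otherwise.}\end{cases}
$$
Note that $1\leq r(\psi)\leq m-1$. We call a subset of $\cO^n$ \emph{invariant} if it is stable under all continuous $\FF_q$-algebra automorphisms of $\cO$, acting coordinatewise.

\begin{lem}\label{local}
Let $\Omega\subset\cO^n$ be open and invariant, and let $\psi$ have level $m\geq2$. Then
$$
\int_\Omega\psi(F(x))\,|dx|=\int_{x\in\Omega,\ \delta(F(x))\geq r(\psi)}\psi(F(x))\,|dx|.
$$
\end{lem}

\begin{proof}
Fix a positive integer $j<r(\psi)$ which is prime to $p$, and let $\Omega_j$ be the set of $x\in\Omega$ with $\delta(F(x))=j$. It suffices to show that the integral over $\Omega_j$ vanishes. Put $h=m-1-j$. Then $h\geq1$, and $h\geq\lceil m/p\rceil$ if $\psi$ is not exact.

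For $u\in\FF_q$, let $\tau_u$ be the automorphism of $\cO$ given by $t\mapsto t+ut^{h+1}$. It preserves the Haar measure, and by the chain rule it preserves $\delta$. Since $F$ has coefficients in $\FF_q$, one has $F(\tau_ux)=\tau_uF(x)$. Hence $\tau_u$ maps $\Omega_j$ onto itself, and
\begin{equation}\label{average}
\int_{\Omega_j}\psi(F(x))\,|dx|=\int_{\Omega_j}\frac1q\sum_{u\in\FF_q}\psi(\tau_uF(x))\,|dx|.
\end{equation}
Let $x\in\Omega_j$, and write $F(x)=w^p+y_jt^j+y'$ with $w\in\cO$, $y_j\in\FF_q^\times$ and $\ord y'>j$. For each $i\geq0$ one has
$$
\tau_u(t^i)-t^i\equiv iu\,t^{i+h}\bmod t^{i+h+1}.
$$
It follows that $\tau_uw-w$ lies in $t^{h+1}\cO$, and that
$$
\tau_uF(x)-F(x)\equiv(\tau_uw-w)^p+j\,y_j\,u\,t^{m-1}\bmod t^m.
$$
The character $\psi$ is trivial on the first term on the right. For exact $\psi$ this holds by definition, and otherwise it holds because $p(h+1)\geq m$. Thus
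$$
\psi(\tau_uF(x))=\psi(F(x))\,\psi(j\,y_j\,u\,t^{m-1}).
$$
Since $jy_j\neq0$ and $\psi$ has level $m$, the last factor is a nontrivial character of $u\in\FF_q$. The sum over $u$ in (\ref{average}) is therefore zero.
\end{proof}

To prove Proposition \ref{volume}, we first show that an ideal cannot be very small on a large polydisc.

\begin{lem}\label{disc}
Let $\fa$ be as in Proposition \ref{volume}, and let $y\in\FF_q^N$. Let $\phi$ be an $N$-tuple of polynomials in $z=(z_1,\dots,z_N)$ over $\FF_q[[s]]$ with $\phi\equiv y\bmod s$. Suppose that $\det(\partial\phi/\partial z)$ has finite $s$-adic order $e$ at $z=0$. Suppose also that, for some integer $\mu\geq1$, one has $h(\phi)\equiv0\bmod s^\mu$ for all $h\in\fa$. Then $e\geq\mu\,c_y(\fa)$.
\end{lem}

\begin{proof}
After truncating the coefficients at a high power of $s$, we may assume that $\phi$ is polynomial in $s$ and $z$. It then defines a dominant morphism $\AA^{N+1}\to\AA^N$, and so an inclusion $\bar k(x)\subset\bar k(s,z)$ of transcendence degree one. The restriction of $\ord_s$ to $\bar k(x)$ is positive on all $x_i-y_i$. By Abhyankar's inequality, its residue field has transcendence degree at least $N-1$ over $\bar k$. Hence this restriction equals $l\cdot\ord_E$ for some integer $l\geq1$ and some divisor $E$ as in Definition \ref{lct}, lying over $y$. Clearly $lN_E\geq\mu$.

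At the generic point of $E$ we can write
$$
dx_1\wedge\dots\wedge dx_N=u\,u_1^{\nu_E-1}\,du_1\wedge\dots\wedge du_N,
$$
where $u$ and the $u_i$ are regular and $u_1$ is a local equation of $E$. The derivations $\partial/\partial z_j$ do not lower $\ord_s$. So $\ord_s(\partial u_1/\partial z_j)\geq l$ and $\ord_s(\partial u_i/\partial z_j)\geq0$ for all $i$ and $j$. The polynomial $\det(\partial\phi/\partial z)$ is thus divisible by $s^{l\nu_E}$, and
$$
e\geq l\nu_E\geq lN_E\,c_y(\fa)\geq\mu\,c_y(\fa).\qedhere
$$
\end{proof}

Put $R=k[x_1,\dots,x_N]$. Consider all triples $\xi=(q,r,x)$ with $r\geq1$, $x\in\FF_q[[t]]^N$ and $\ord\fa(x)\geq r$. To such a triple we attach the point $(v_\xi,c_\xi)$ of the compact space $[0,+\infty]^R\times[0,N]$ given by
$$
v_\xi(h):=\frac{\ord h(x)}r,\qquad c_\xi:=c_{x(0)}(\fa).
$$
Let $\cV$ be the closure of the set of these points. For $(v,c)\in\cV$ one has $v(hh')=v(h)+v(h')$ and $v(h+h')\geq\min\{v(h),v(h')\}$. Moreover, $v=0$ on $k^\times$ and $v\geq1$ on $\fa$. Define
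$$
A(v):=\sup\Big\{\sum_{i=1}^Nv(g_i)-v(\Jac g)\ \Big|\ g\in R^N,\ v(\Jac g)<+\infty\Big\}.
$$

\begin{lem}\label{discrepancy}
For each $(v,c)\in\cV$ one has $A(v)\geq c$.
\end{lem}

\begin{proof}
Suppose first that the prime ideal $\{h\mid v(h)=+\infty\}$ is nonzero, and let $g_1$ be a nonzero element of it of minimal degree. Then $g_1$ is not a $p$-th power. Since $k$ is perfect, some $\partial g_1/\partial x_i$ is nonzero, and by minimality it has finite value. Completing $g_1$ by the variables $x_j$ with $j\neq i$, we find $A(v)=+\infty$.

We may thus assume that $v$ extends to a real valuation of the field $M=k(x_1,\dots,x_N)$, and that $A:=A(v)$ is finite. Fix a rational number $\eta$ with $0<\eta<1$, and choose $g\in R^N$ with $\Jac g\neq0$ and
$$
A-\eta<\sum_iv(g_i)-v(\Jac g)\leq A.
$$
Then $g$ is a separating transcendence basis of $M$ over $k$, and hence a $p$-basis of $M$. We will use it to construct a polydisc to which Lemma \ref{disc} applies.

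\smallskip
\emph{Step 1: first derivatives.} Put $\theta_i=g_i\,\partial/\partial g_i$. Replacing $g_i$ by $h\in R$ multiplies $\Jac g$ by $\theta_i(h)/g_i$. By the definition of $A$ and the choice of $g$, it follows that
\begin{equation}\label{first}
v(\theta_ih)\geq v(h)-\eta
\end{equation}
for all $h\in R$. By the quotient rule, (\ref{first}) holds for all $h\in M$.

\smallskip
\emph{Step 2: Taylor coefficients.} The field $M$ is the direct sum of the spaces $M^pg^\alpha$ with $\alpha\in\{0,\dots,p-1\}^N$. The projection onto $M^pg^\alpha$ is $\prod_i(1-(\theta_i-\alpha_i)^{p-1})$. By (\ref{first}), it lowers $v$ by at most $N(p-1)\eta$. We deduce that, for each power $Q$ of $p$, every $h\in M$ can be written as
\begin{equation}\label{decomp}
h=\sum_{\alpha\in\{0,\dots,Q-1\}^N}h_\alpha^Q\,g^\alpha\quad\text{with}\quad v(h_\alpha^Qg^\alpha)\geq v(h)-N(Q-1)\eta.
\end{equation}
Indeed, one passes from $Q$ to $pQ$ by decomposing each $h_\alpha$, and this costs at most a further $NQ(p-1)\eta$.

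Since $M$ is finite and separable over $k(g)$, there is a unique $k$-algebra homomorphism $T:M\to M[[z_1,\dots,z_N]]$ with $T(g_i)=g_i(1+z_i)$ which is the identity modulo $(z_1,\dots,z_N)$. Write $T(h)=\sum_\beta T_\beta(h)z^\beta$. For $\beta\neq0$, let $Q$ be the power of $p$ with $|\beta|<Q\leq p|\beta|$. One has $T(h_\alpha^Q)\equiv h_\alpha^Q$ modulo $(z_1^Q,\dots,z_N^Q)$. Hence $T_\beta(h)=\sum_\alpha\binom\alpha\beta h_\alpha^Qg^\alpha$, and (\ref{decomp}) gives
\begin{equation}\label{taylor}
v(T_\beta(h))\geq v(h)-Np\,\eta\,|\beta|.
\end{equation}

\smallskip
\emph{Step 3: truncation.} Put $\rho=(Np+1)\eta$. For $f=\sum_\beta f_\beta z^\beta$ in $M[[z]]$, put
$$
\tilde v(f):=\inf_\beta\big(v(f_\beta)+\rho|\beta|\big).
$$
The series with $\tilde v\geq0$ form a ring, in which those with $\tilde v\geq1$ form an ideal. Choose an integer $D\geq1/\eta$, and let $P_i\in M[z]$ be the sum of the terms of $T(x_i)$ of degree at most $D$. By (\ref{taylor}), one has $\tilde v(T(x_i)-P_i)\geq1$, and $\tilde v(T(h))\geq v(h)$ for all $h$. Let $h_1,\dots,h_l$ generate $\fa$. Since $T(h_j)=h_j(T(x_1),\dots,T(x_N))$ and $v(h_j)\geq1$, we obtain
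\begin{equation}\label{trunc}
\tilde v(P_i-x_i)\geq\eta\qquad\text{and}\qquad\tilde v(h_j(P))\geq1.
\end{equation}
The Jacobian determinant of $P$ with respect to $z$, at $z=0$, is
$$
\Delta:=\det(\theta_jx_i)=\frac{g_1\cdots g_N}{\Jac g},
$$
so that $v(\Delta)\leq A$.

\smallskip
\emph{Step 4: specialization.} Consider the finite set of elements $f\in M^\times$ consisting of $\Delta$ and of the nonzero coefficients of the $P_i$ and the $h_j(P)$. Write each of them as a quotient of two polynomials. By the definition of $\cV$, there is a triple $\xi=(q,r,x)$ such that none of these polynomials vanishes at $x$, such that $c_\xi>c-\eta$, and such that
$$
\Big|\frac{\ord f(x)}r-v(f)\Big|<\eta
$$
for all these $f$. Let $d\geq1$ be an integer with $d\eta\in\ZZ$, and put $s=t^{1/d}$. Let $\phi$ be obtained from $P$ by evaluating its coefficients at $x$ and replacing $z$ by $s^{dr\rho}z$.

By (\ref{trunc}), the tuple $\phi$ has coefficients in $\FF_q[[s]]$ and is congruent to $x(0)$ modulo $s$, and each $h_j(\phi)$ is divisible by $s^{dr(1-\eta)}$. The Jacobian determinant of $\phi$ at $z=0$ has $s$-adic order at most $dr(A+\eta+N\rho)$. Lemma \ref{disc} now gives
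$$
A+\eta+N\rho\geq(1-\eta)\,c_\xi\geq(1-\eta)(c-\eta).
$$
Letting $\eta$ tend to zero, we find $A\geq c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
For $g\in R^N$ and real numbers $\alpha_1,\dots,\alpha_N,\beta$, consider the open set of all $(v,c)\in\cV$ such that
$$
v(g_i)>\alpha_i\ \text{ for all }i,\qquad v(\Jac g)<\beta,\qquad\sum_i\alpha_i-\beta>c-\varepsilon.
$$
By Lemma \ref{discrepancy}, these sets cover $\cV$. Since $\cV$ is compact, finitely many of them do. Fix a finite list of data $(g,\alpha,\beta)$ giving such a cover. It depends only on $\fa$ and $\varepsilon$.

Now let $q$, $r$ and $\gamma$ be given. The set in the proposition is contained in the union of the sets
$$
U=\{x\in\cO^N\mid\ord g_i(x)>r\alpha_i\text{ for all }i,\ \ord\Jac g(x)<r\beta\},
$$
taken over those data in the list which satisfy $\sum_i\alpha_i-\beta>\gamma-\varepsilon$. On $U$ the map $g$ is a local analytic isomorphism. By B\'ezout's theorem its fibres in $U$ have at most $\prod_i\deg g_i$ points, and $g(U)$ has volume at most $q^{-r\sum_i\alpha_i}$. By the change of variables formula,
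$$
\vol U\leq q^{r\beta}\int_Uq^{-\ord\Jac g(x)}\,|dx|\leq\Big(\prod_i\deg g_i\Big)\,q^{-r(\gamma-\varepsilon)}.
$$
Summing over the list finishes the proof.
\end{proof}

For $r\geq1$ and $Y\subset\FF_q^n$, put
$$
V_{Y,r}(F):=\vol\{x\in\cO^n\mid x(0)\in Y,\ \delta(F(x))\geq r\},
$$
and write $V_r(F)$ if $Y=\FF_q^n$.

\begin{lem}\label{V}
Let $\varepsilon>0$.
\begin{enumerate}
\item There is a constant $L$ such that $V_{Y,r}(F)\leq L\,q^{1-r(b_Y(F)-\varepsilon)}$ for all $q$, all nonempty $Y$ and all $r\geq1$.
\item There exists $q_0$ such that $V_r(F)\gg_qq^{-r(b(F)+\varepsilon)}$ whenever $q$ is a power of $q_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\cO^n$, the set of $w\in\cO$ with $\ord G(x,w)\geq r$ is empty if $\delta(F(x))<r$. Otherwise it is a coset of $t^{\lceil r/p\rceil}\cO$. Hence
\begin{equation}\label{suspension}
V_{Y,r}(F)=q^{\lceil r/p\rceil}\vol\{(x,w)\in\cO^{n+1}\mid x(0)\in Y,\ \ord G(x,w)\geq r\}.
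\end{equation}
Each point of the set on the right reduces modulo $t$ to $\tilde y$ for some $y\in Y$. So (1) follows from Proposition \ref{volume}, with $\fa=(G)$ and $\gamma=b_Y(F)+1/p$.

For (2), choose $\pi:X\to\AA^{n+1}$ and $E$ as in Definition \ref{lct} for $G$, with $\nu_E/N_E<c(G)+\varepsilon$. Shrinking $X$ around the generic point of $E$, we may assume the following. Both $X$ and $E$ are smooth, $E$ has an equation $u_1$, the morphism $\pi$ is an open immersion outside $E$, and its Jacobian is $u_1^{\nu_E-1}$ times a unit. Choose $q_0$ such that these data, and a point of $E$, are defined over $\FF_{q_0}$.

Let $i=\lceil r/N_E\rceil$. Consider the points of $X(\cO)$ which reduce to the chosen point and satisfy $\ord u_1=i$. They are mapped injectively by $\pi$ into the set where $\ord G\geq r$. By the change of variables formula, their image has volume $(1-q^{-1})\,q^{-n-i\nu_E}$. Now (2) follows from (\ref{suspension}).
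\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $r=r(\psi)$ and $b=b_Y(F)$. The set of $x\in\cO^n$ with $x(0)\in Y$ is open and invariant. By Lemmas \ref{local} and \ref{V},
$$
|S_Y(F,\psi)|\leq V_{Y,r}(F)\leq L\,q^{1+\varepsilon m}\,q^{-rb}.
$$
By Proposition \ref{compare} one has $0\leq b\leq1$. For exact $\psi$ one has $r=m-1$, which gives (\ref{exact}). In all cases $r\geq(1-1/p)m-1$, which gives the first inequality of (\ref{all}). The second one holds since
$$
(1-1/p)\,b\geq b-1/p\geq a_Y(F)-2/p,
$$
again by Proposition \ref{compare}.
\end{proof}

Conversely, bounds for the sums with exact characters give bounds for the volumes.

\begin{lem}\label{converse}
Fix $q$ and $\sigma<1-1/p$. Suppose that $|S(F,\psi)|\ll_qq^{-\sigma m}$ for all exact $\psi$ of all levels $m\geq2$. Then $V_r(F)\ll_qq^{-\sigma r}$.
\end{lem}

\begin{proof}
Put $e(r)=r-\lceil r/p\rceil$. The elements $y\in\cO$ with $\delta(y)\geq r$ form a subgroup of index $q^{e(r)}$. Its annihilator consists of the exact characters which are trivial on $t^r\cO$, and none of these has level $1$. By orthogonality, $V_r(F)$ is the average of $S(F,\psi)$ over this annihilator. Hence
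$$
V_r(F)\ll_qq^{-e(r)}\Big(1+\sum_{m=2}^rq^{e(m)-\sigma m}\Big)\ll_qq^{-\sigma r}.
$$
The last estimate holds because $e(m)$ differs from $(1-1/p)m$ by less than $1$, and $\sigma<1-1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We may assume that $b(F)<\sigma<1-1/p$. Choose $\varepsilon>0$ with $b(F)+\varepsilon<\sigma$, and take $q=q_0$ as in Lemma \ref{V}(2). By Lemma \ref{converse}, the numbers $q^{\sigma m}|S(F,\psi)|$ are unbounded when $\psi$ runs over the exact characters.

Let $\psi$ be exact of level $m$. Then $m\not\equiv1\bmod p$, so the standard character $\psi'$ which agrees with $\psi$ on $t^{m-1}\cO$ is exact too. The two characters therefore agree on all $y$ with $\delta(y)\geq m-1$. By Lemma \ref{local} we have $S(F,\psi)=S(F,\psi')$, and the theorem follows.
\end{proof}

\begin{remark}
For exact $\psi$ one has $\psi(F(x))=\psi(G(x,w))$. Lemma \ref{local} and the proof of (\ref{suspension}) thus give
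$$
S(F,\psi)=q^{\lceil(m-1)/p\rceil}\int_{\ord G(x,w)\geq m-1}\psi(G(x,w))\,|dx|\,|dw|.
$$
The integrand depends only on the order and the leading coefficient of $G(x,w)$. So the sums with exact characters are determined by Igusa's local zeta functions of $F(x)-w^p$, twisted by the characters of $\FF_q^\times$. In the tame case this role is played by the zeta functions of $F$ itself, see \cite{Denef}.
\end{remark}

\subsection{Larger exponents, and ramified $p$-adic fields}\label{variants}

Let $J_F$ be the ideal generated by the partial derivatives of $F$. Cluckers, Koll\'ar and Musta\c t\u a \cite{CKM} use the ideal $(F)+J_F^2$ to obtain exponents larger than $1$ in large residue characteristic. The corresponding ideal in characteristic $p$ is
$$
\fa_F:=(F(x)-w^p)+J_F^2\subset k[x,w].
$$

\begin{thm}\label{jacobian}
For each $\varepsilon>0$ there is a constant $L$ such that for all $q$, all nonempty $Y\subset\FF_q^n$, all $\psi$ of level $m\geq2$, and all real $\gamma\leq\min_{y\in Y}c_{\tilde y}(\fa_F)$, one has
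$$
|S_Y(F,\psi)|\leq L\,q^{1-r(\psi)(\gamma-1/p-\varepsilon)}.
$$
\end{thm}

\begin{proof}
Put $l=\lceil m/2\rceil$. Let $\Omega$ be the set of $x\in\cO^n$ with $x(0)\in Y$ and $\ord J_F(x)\geq m-l$. It is invariant, and it is a union of cosets of $t^l\cO^n$. Since
$$
F(x+t^lz)\equiv F(x)+t^l\grad F(x)\cdot z\bmod t^m,
$$
the cosets outside $\Omega$ contribute zero to $S_Y(F,\psi)$. On $\Omega$ one has $\ord J_F^2(x)\geq m-1\geq r$, where $r=r(\psi)$. Apply Lemma \ref{local} to $\Omega$, and argue as for (\ref{suspension}). This gives
$$
|S_Y(F,\psi)|\leq q^{\lceil r/p\rceil}\vol\{(x,w)\in\cO^{n+1}\mid x(0)\in Y,\ \ord\fa_F(x,w)\geq r\}.
$$
We conclude by Proposition \ref{volume}.
\end{proof}

Our results also say something in mixed characteristic. Let $K$ be a finite extension of $\QQ_p$ with residue field $\FF_q$ and ramification index at least $m$. The quotient of its valuation ring by the $m$-th power of the maximal ideal is isomorphic to $\FF_q[t]/(t^m)$. So the sums of level $m$ over $K$ of a polynomial over $\ZZ$ are the sums studied above for its reduction modulo $p$. If that reduction is nonconstant, Theorems \ref{main} and \ref{jacobian} bound these sums uniformly in $K$. For the polynomial $x^p$, the sums with exact characters are equal to $1$. Hence the condition on the residue characteristic in the conjecture of \cite{CV} for general local fields cannot be dropped, even for fields of characteristic zero.

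\subsection{A Thom--Sebastiani formula}\label{TS}

We end with an application of the bounds on sums to log-canonical thresholds. Let $H$ be a second nonconstant polynomial over $k$, and write $F\oplus H$ for the sum of $F$ and $H$ in disjoint sets of variables. In characteristic zero one has $a(F\oplus H)=\min\{a(F)+a(H),1\}$. This fails in characteristic $p$, as $x_1^p+x_2^p$ shows. The corrected exponent behaves better.

\begin{thm}\label{thomseb}
One has
$$
b(F\oplus H)=\min\Big\{b(F)+b(H),\ 1-\frac1p\Big\}.
$$
In particular, $a(F\oplus H)\geq\min\{a(F)+a(H),1\}-2/p$.
\end{thm}

\begin{proof}
A sum of two $p$-th powers is a $p$-th power, and so $V_r(F\oplus H)\geq V_r(F)V_r(H)$. Apply Lemma \ref{V}(2) to $F$ and $H$, with a common $q$, and apply Lemma \ref{V}(1) to $F\oplus H$. Letting $r$ tend to infinity and then $\varepsilon$ to zero, we find $b(F\oplus H)\leq b(F)+b(H)$. By Proposition \ref{compare}, also $b(F\oplus H)\leq1-1/p$.

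Conversely, let $\sigma$ be smaller than both $b(F)+b(H)$ and $1-1/p$. For each $q$ and all exact $\psi$, the bound (\ref{exact}) gives
$$
|S(F\oplus H,\psi)|=|S(F,\psi)|\,|S(H,\psi)|\ll_qq^{-\sigma m}.
$$
By Lemma \ref{converse}, one has $V_r(F\oplus H)\ll_qq^{-\sigma r}$ for each $q$. Hence $b(F\oplus H)\geq\sigma$, by Lemma \ref{V}(2). This proves the formula. The last statement follows from it and from Proposition \ref{compare}.
\end{proof}

\end{document}
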